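# A one-series proof of the quenched local limit theorem of Ben Ovadia and Hafouta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Ovadia and Hafouta showed that Fourier estimates for the one-point and two-point motions of a random dynamical system imply an almost sure local limit theorem. Their proof rests on a quenched central limit theorem with rates. We give a short, self-contained proof that does not need this intermediate theorem. The only probabilistic step is that one nonnegative series has finite expectation. As a separate complement, we find the optimal exponent in their central limit theorem for a range of parameters.

## 1. The theorem

Let $(\Sigma,\mu)$ be a probability space, with expectation $\mathbb E$. Let $\omega\mapsto P_\omega$ be a probability kernel from $\Sigma$ to a measurable space $X$, with expectations $E_\omega$. Let $S_0=0,S_1,S_2,\dots$ be real measurable functions on $\Sigma\times X$. Suppressing $\omega$ from the notation, put
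$$
\psi_n(t)=E_\omega e^{itS_n/\sqrt n},\qquad g(t)=e^{-t^2/2}.
$$
The following hypotheses involve constants $0\le\rho<\eta$, $a>2$, $\delta\in(0,1)$ and $C,c>0$.

**(A)** $\displaystyle\int_{|t|\le\ln n}\Big(\big|\mathbb E\psi_n-g\big|+\big|\mathbb E|\psi_n|^2-g^2\big|\Big)\,dt=O(n^{-\eta})$.

**(B)** For almost every $\omega$ there is $B=B(\omega)<\infty$ such that
$$
E_\omega|S_m-S_n|\le B\,m^{\rho/2}\sqrt{m-n}\qquad(0\le n<m).
$$

**(C)** $\mathbb E|\psi_n(t)|^2\le Ce^{-ct^2}$ for $|t|\le\delta\sqrt n$.

**(D$_N$)** $\displaystyle\int_{\delta\le|\theta|\le N}\mathbb E|\psi_n(\theta\sqrt n)|^2\,d\theta=O(n^{-a})$.

A *test function* is a continuous compactly supported function on $\mathbb R$ or the indicator of a bounded interval.

**Theorem 1.** *Assume (A), (B) and (C).*

*(i) If (D$_N$) holds for every $N\in\mathbb N$, then for almost every $\omega$ and all test functions $G$,*
$$
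\lim_{n\to\infty}\ \sup_{u\in\mathbb R}\Big|\sqrt{2\pi n}\,E_\omega G(S_n-u)-e^{-u^2/(2n)}\int G(x)\,dx\Big|=0 .
$$

*(ii) If the $S_n$ are integer valued and (D$_\pi$) holds, then for almost every $\omega$ and all test functions $G$,*
$$
\lim_{n\to\infty}\ \sup_{u\in\mathbb Z}\Big|\sqrt{2\pi n}\,E_\omega G(S_n-u)-e^{-u^2/(2n)}\sum_{j\in\mathbb Z}G(j)\Big|=0 .
$$

Part (i) contains the main theorem of Ben Ovadia and Hafouta, the non-lattice local limit theorem [BH, Theorem 2.6]. Part (ii) contains its lattice version [BH, Theorem 2.8], where integer values are implicit.

To see this, take their random maps $f_\omega$ over a base map $T$, their observable $A$, and their fibre measures $P_\omega=\widehat\mu_\omega$. Put
$$
S_n(\omega,x)=\sum_{j=0}^{n-1}A(f_{T^{j-1}\omega}\circ\dots\circ f_\omega\,x).
$$
By Fubini's theorem,
$$
\mathbb E|\psi_n(t)|^2=\iiint e^{it(S_n(\omega,x)-S_n(\omega,y))/\sqrt n}\,dP_\omega(x)\,dP_\omega(y)\,d\mu(\omega).
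$$
This is their characteristic function for the two-point motion, and $\mathbb E\psi_n$ is the one for the skew product. Thus (C) and (D$_N$) are the two displayed assumptions of their theorem.

Conditions (A) and (B) are the assumptions they import from [BH, Theorem 2.2], with $T_n=\ln n$, weight $|t|^0$ and $\rho=\delta_0$. Their restrictions $\delta_0<1/\alpha<\eta-\zeta$ give $\rho<\eta$. A negative $\delta_0$ cannot occur, since it would force $\psi_n\to1$. In the non-lattice case they also assume (A) with weight $|t|^{-1}$, which we do not need.

## 2. What was known and what is new

Quenched local limit theorems for expanding and hyperbolic random systems were proved with random transfer operators in [HK, DFGV1, DFGV2]. The two-point motion was used to prove quenched central limit theorems in [DKK, ALS, ANV, DD].

The local limit theorem under the hypotheses above is due to [BH], and theirs is the only earlier proof I know. It has three parts.

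1. It proves a quenched central limit theorem with a polynomial rate. This uses a subsequence $m^\alpha$, a cut-off near $t=0$, a Borel–Cantelli argument, interpolation, and several auxiliary exponents. It is the longer half of the proof.
2. It imports a reduction of test functions from [Br, Theorem 10.7] and a four-term Fourier decomposition from the proof of [HK, Theorem 2.2.3].
3. It treats the remaining frequencies with two more Borel–Cantelli arguments.

The new contribution is the proof in Section 3, which dispenses with the first part. By (B), a low-frequency error at time $n$ persists for $n^{1-\gamma}$ steps when $\gamma>\rho$. Such a window has mass at least $1/2$ for the weights $m^{\gamma-1}$. The squared error is therefore controlled by the tail of a convergent series, and no quenched rate is needed. The same series handles all the other frequencies. The passage to test functions is proved directly from the Stone–Weierstrass theorem.

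The second-moment estimates, the cut at $\ln n$, and the use of (B) to compare nearby times are taken from [BH], which builds on [DD]. Deducing convergence from a weighted series and slow variation is in the spirit of Davenport, Erdős and LeVeque [DEL] and Lyons [L]. Dividing by a positive function with compactly supported Fourier transform is a classical device; see [Br].

Section 4 is not needed for Theorem 1. It shows that the same argument also recovers and sharpens the rate proved in [BH].

## 3. Proof of Theorem 1

### Step 1. One series

Fix $\gamma\in(\rho,\eta)$ and an $N\ge1$ for which (D$_N$) holds. Put
$$
L_n=\int_{|t|\le\ln n}|\psi_n-g|\,dt,\qquad H_n=\int_{\ln n<|t|\le N\sqrt n}|\psi_n|\,dt .
$$
Expanding the square gives
$$
\mathbb E|\psi_n-g|^2=\big(\mathbb E|\psi_n|^2-g^2\big)-2g\operatorname{Re}\big(\mathbb E\psi_n-g\big).\tag{1}
$$
So Cauchy–Schwarz and (A) give $\mathbb EL_n^2=O(n^{-\eta}\ln n)$. Likewise, (C) and (D$_N$) give
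$$
\mathbb EH_n^2\le2N\sqrt n\,\Big(C\int_{|t|>\ln n}e^{-ct^2}dt+O(n^{1/2-a})\Big)=O(n^{1-a}).
$$
Since $\gamma<\eta$ and $a>2$, the series
$$
\sum_{n\ge1}\big(n^{\gamma-1}L_n^2+H_n^2\big)\tag{2}
$$
has finite expectation, and so converges almost surely.

From now on, fix an $\omega$ for which (B) holds and (2) converges, for all $N\in\mathbb N$ in case (i) and for $N=\pi$ in case (ii). In particular, $H_n\to0$.

### Step 2. Errors persist

Let $W_n$ be the set of integers in $[n,n+n^{1-\gamma}]$. It has at least $n^{1-\gamma}$ elements, and each $m\in W_n$ satisfies $m^{\gamma-1}\ge n^\gamma/(2n)$. Hence
$$
\min_{m\in W_n}L_m^2\le2\sum_{m\ge n}m^{\gamma-1}L_m^2\longrightarrow0 .
$$
For $m\in W_n$, condition (B) and the inequality $\sqrt m-\sqrt n\le\sqrt{m-n}$ give
$$
\begin{aligned}
|\psi_m(t)-\psi_n(t)|
&\le\frac{|t|}{\sqrt m}\Big(E_\omega|S_m-S_n|+(\sqrt m-\sqrt n)\frac{E_\omega|S_n|}{\sqrt n}\Big)\\
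&\le2B(2n)^{\rho/2}n^{-\gamma/2}|t| .
\end{aligned}\tag{3}
$$
Integrate over $|t|\le\ln n$. Since $\ln n\le\ln m$ and $\rho<\gamma$,
$$
L_n\le\min_{m\in W_n}L_m+O\big(n^{(\rho-\gamma)/2}\ln^2n\big)\longrightarrow0 .
$$
Consequently
$$
R_n:=\int_{\mathbb R}\big|\psi_n\mathbf 1_{\{|t|\le N\sqrt n\}}-g\big|\,dt\le L_n+H_n+\int_{|t|>\ln n}g\,dt\longrightarrow0 .\tag{4}
$$

### Step 3. Fourier inversion

Recall that $\int e^{-itz}g(t)\,dt=\sqrt{2\pi}\,g(z)$.

In case (ii), Fourier inversion on $\mathbb Z$ gives, for all integers $u$ and $j$,
$$
\Big|\sqrt{2\pi n}\,P_\omega(S_n=u+j)-g\Big(\frac{u+j}{\sqrt n}\Big)\Big|\le\frac{R_n}{\sqrt{2\pi}} .
$$
Replacing $g((u+j)/\sqrt n)$ by $g(u/\sqrt n)$ costs at most $|j|/\sqrt n$. Multiplying by $G(j)$ and summing over the finitely many relevant $j$ proves (ii).

In case (i), write
$$
\Lambda_{n,u}(G)=\sqrt{2\pi n}\,E_\omega G(S_n-u)-g(u/\sqrt n)\int G,
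$$
and call $G$ *good* if $\sup_u|\Lambda_{n,u}(G)|\to0$. Let $\mathcal B$ be the space of real integrable functions of the form $F(x)=\int k(\theta)e^{i\theta x}d\theta$, with $k$ continuous and compactly supported. For such $F$, Fourier inversion gives $\int F=2\pi k(0)$, and so
$$
\Lambda_{n,u}(F)=\sqrt{2\pi}\int e^{-itu/\sqrt n}\big[k(t/\sqrt n)\psi_n(t)-k(0)g(t)\big]\,dt .
$$
Choose $N\in\mathbb N$ with $\operatorname{supp}k\subset[-N,N]$. The modulus of the integral is at most
$$
\|k\|_\infty R_n+\int|k(t/\sqrt n)-k(0)|\,g(t)\,dt .
$$
This tends to $0$ by (4) and dominated convergence. Thus every $F\in\mathcal B$ is good.

### Step 4. Test functions

We may assume that $G$ is real. If $G^-\le G\le G^+$ and $d=\int(G^+-G^-)$, then
$$
\Lambda_{n,u}(G^-)-d\le\Lambda_{n,u}(G)\le\Lambda_{n,u}(G^+)+d .
$$
So it suffices to squeeze $G$ between good functions with $d$ arbitrarily small.

The space $\mathcal B$ is a subalgebra of $C_0(\mathbb R)$, because multiplying functions $F$ convolves the corresponding $k$. It contains all translates of
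$$
s(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^2=\int(1-|\theta|)_+\,e^{i\theta x}d\theta .
$$
Hence it separates points and contains the strictly positive function $h(x)=s(x)+s(x-1)$. By the Stone–Weierstrass theorem, $\mathcal B$ is uniformly dense in $C_0(\mathbb R)$.

Let $G$ be continuous with compact support, and choose $q\in\mathcal B$ with $\|G/h-q\|_\infty\le\varepsilon$. The functions $G^\pm=(q\pm\varepsilon)h$ lie in $\mathcal B$ and squeeze $G$ with $d=2\varepsilon\int h$. So $G$ is good. Finally, the indicator of a bounded interval can be squeezed between continuous compactly supported functions with $d$ arbitrarily small. This proves (i). ∎

## 4. Complement: the rate in the quenched central limit theorem

**Theorem 2.** *Let $b\in[0,1]$, $\eta,\zeta>0$ and $\rho\ge0$. Let $T_n>0$ be nondecreasing with $T_n=O(n^\zeta)$. Assume (B) and*
$$
\int_{|t|\le T_n}\Big(\big|\mathbb E\psi_n-g\big|+\big|\mathbb E|\psi_n|^2-g^2\big|\Big)\frac{dt}{|t|^b}=O(n^{-\eta}).\tag{5}
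$$
*Put*
$$
I_n=\int_{|t|\le T_n}|\psi_n-g|\,\frac{dt}{|t|^b},\qquad\beta=\frac{\eta-\rho-(5-3b)\zeta}{4}.
$$

*(i) Almost surely, $I_n=O(n^{-\beta+\varepsilon})$ for every $\varepsilon>0$.*

*(ii) Suppose that $\eta\le1$, $(5+b)\zeta<\eta-\rho$ and $T_n=n^\zeta$. Then there is a random dynamical system satisfying the hypotheses for which $\limsup n^\beta I_n>0$ for every $\omega$.*

Let $\Phi$ be the standard normal distribution function. For $b=1$, Esseen's inequality [P, Chapter V] states that
$$
\sup_x|P_\omega(S_n\le x\sqrt n)-\Phi(x)|\le K\,(I_n+1/T_n)
$$
with an absolute constant $K$. So (i) also bounds this distance by $O(n^{-\beta+\varepsilon}+1/T_n)$.

**Proof of (i).** Put $Q_n=\int_{|t|\le T_n}|\psi_n-g|^2|t|^{-b}dt$, and fix $\kappa\in(0,\eta)$. By (1) and (5), $\mathbb EQ_n=O(n^{-\eta})$. So $\sum n^{\kappa-1}Q_n$, summed over large $n$, converges almost surely.

Define $W_n$ as in Step 2, now with $\gamma=(\kappa+\rho+(3-b)\zeta)/2$. Since $\sum_{m\in W_n}m^{\kappa-1}\ge n^{\kappa-\gamma}/2$, some $m\in W_n$ has $Q_m=O(n^{\gamma-\kappa})$. Inequality (3) holds for every $\gamma>0$, so
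$$
Q_n\le2Q_m+O\big(n^{\rho-\gamma}T_n^{3-b}\big)=O(n^{\gamma-\kappa}).
$$
By (B), $|\psi_n-g|\le(Bn^{\rho/2}+1)|t|$. Hence the range $|t|\le n^{-\rho-\eta}$ contributes $O(n^{-\eta})$ to $I_n$. Over the remaining range, $\int|t|^{-b}dt=O(n^{(1-b)\zeta}\ln n)$. Cauchy–Schwarz therefore gives
$$
I_n=O(n^{-\eta})+O\big(n^{-(\kappa-\rho-(5-3b)\zeta)/4}\sqrt{\ln n}\big).
$$
Let $\kappa\uparrow\eta$ along a sequence. ∎

**Proof of (ii).** We perturb the Gaussian law during one random window in each dyadic block of times. Put
$$
v(x)=(1-|x|)_+,\qquad\gamma=\frac{\eta+\rho+(3-b)\zeta}{2},\qquad p=\frac{\eta-\rho-(1+b)\zeta}{4}.
$$
The assumptions give $0<\gamma<1$ and $p>\zeta$. Also
$$
\frac\gamma2-p-\zeta=\frac\rho2,\qquad2p+\gamma=\eta+(1-b)\zeta,\qquad p-(1-b)\zeta=\beta.\tag{6}
$$

Let $M$ run over the powers of $2$ from a large $M_0$ onwards. The environment $\omega$ consists of a fair sign $\sigma$ and integers $\tau_M$ uniform in $[5M/4,7M/4]$, all independent. For $M\le n\le2M$, set
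$$
F_n(x)=\Phi(x)+c_nv(M^\zeta x),\qquad c_n=\sigma M^{-p}\,v\Big(\frac{n-\tau_M}{M^{1-\gamma}}\Big).
$$
For $n<M_0$, set $F_n=\Phi$. If $M_0$ is large, then $c_n$ vanishes at both ends of each block. Since $p>\zeta$, each $F_n$ is then also a continuous, strictly increasing distribution function.

Under $P_\omega$, let $U$ be uniform on $(0,1)$, and put $Z_n=F_n^{-1}(U)$ and $S_n=\sqrt n\,Z_n$.

*Condition (B).* For $n<m$ in one block, the bound $|v(x)-v(y)|\le|x-y|^{1/2}$ and (6) give
$$
E_\omega|Z_m-Z_n|=\int|F_m-F_n|\,dx=|c_m-c_n|M^{-\zeta}\le M^{\rho/2}\sqrt{(m-n)/M}.
$$
It follows that $E_\omega|Z_m-Z_n|=O\big(m^{\rho/2}\sqrt{(m-n)/m}\big)$ for all $n<m$. Indeed, for $n\ge m/2$ at most two blocks are needed, and for $n<m/2$ it suffices that $\sup_nE_\omega|Z_n|<\infty$. Now (B) follows from
$$
|S_m-S_n|\le\sqrt m\,|Z_m-Z_n|+\sqrt{m-n}\,|Z_n|.
$$

*Condition (5).* With $s$ as in Step 4, integration by parts gives
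$$
\psi_n(t)-g(t)=-it\,c_nM^{-\zeta}s(tM^{-\zeta}).\tag{7}
$$
The fair sign makes $\mathbb E\psi_n=g$. Moreover, $\mathbb Ec_n^2=O(M^{-2p-\gamma})$. By (1), (6) and (7), the left side of (5) is $O(M^{(1-b)\zeta-2p-\gamma})=O(n^{-\eta})$.

*The lower bound.* At $n=\tau_M$ we have $|c_n|=M^{-p}$. Since $s\ge1/2$ on $[-1,1]$, integrating (7) over $|t|\le M^\zeta$ gives
$$
I_n\ge\tfrac12M^{(1-b)\zeta-p}=\tfrac12M^{-\beta}.
$$

*Realisation as Birkhoff sums.* Let $T$ be the identity, $f_\omega$ the left shift on sequences $(x_j)_{j\ge0}$, and $A(x)=x_0$. Let $\widehat\mu_\omega$ be the law of $(S_{j+1}-S_j)_{j\ge0}$. This lies in the setting of [BH], which does not require the measures to be invariant. ∎

**Comparison with [BH, Theorem 2.2].** That theorem assumes (B) and (5). The bound obtained in its proof contains the terms
$$
n^{(2-b)\zeta+\rho/2-1/(2\alpha)}\quad\text{and}\quad n^{-\delta'/\alpha},\qquad\text{where }\frac{\delta'}{\alpha}<\frac{\eta-\zeta-1/\alpha}{2}.
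$$
Here $\delta'$ is their $\delta$. Taking the geometric mean of the two terms shows that their decay exponent is strictly less than $(\eta-\rho-(5-2b)\zeta)/4$, which is at most $\beta$. So Theorem 2(i) implies that bound for every choice of their parameters.

The printed statement of their theorem places the factors $n^{(2-b)\zeta}$ and $n^{\rho/2}$ in separate terms. This appears to be a misprint, as that form cannot hold in general. Take $b=0$, $\eta=1/2$, $\zeta=1/40$ and $\rho=1/10$, with their parameters $\alpha=4$, $r=1/10$ and $\delta'=3/10$. The printed bound is then $O(n^{-12/160})$, whereas Theorem 2(ii) applies with $\beta=11/160$. This does not affect their local limit theorem.

## References

[ALS] A. Ayyer, C. Liverani, M. Stenlund, *Quenched CLT for random toral automorphism*, Discrete Contin. Dyn. Syst. 24 (2009), 331–348.

[ANV] R. Aimino, M. Nicol, S. Vaienti, *Annealed and quenched limit theorems for random expanding dynamical systems*, Probab. Theory Related Fields 162 (2015), 233–274.

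[BH] S. Ben Ovadia, Y. Hafouta, *Thermodynamic formalism out of equilibrium Part III: Local limit theorem and statistical properties*, arXiv:2609.12104 (2026).

[Br] L. Breiman, *Probability*, Addison-Wesley, 1968.

[DD] J. DeWitt, D. Dolgopyat, *On equivalence of quenched and annealed statistical properties for conservative IID random dynamical systems*, arXiv:2509.04740 (2025).

[DEL] H. Davenport, P. Erdős, W. J. LeVeque, *On Weyl's criterion for uniform distribution*, Michigan Math. J. 10 (1963), 311–314.

[DFGV1] D. Dragičević, G. Froyland, C. González-Tokman, S. Vaienti, *A spectral approach for quenched limit theorems for random expanding dynamical systems*, Comm. Math. Phys. 360 (2018), 1121–1187.

[DFGV2] D. Dragičević, G. Froyland, C. González-Tokman, S. Vaienti, *A spectral approach for quenched limit theorems for random hyperbolic dynamical systems*, Trans. Amer. Math. Soc. 373 (2020), 629–664.

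[DKK] D. Dolgopyat, V. Kaloshin, L. Koralov, *Sample path properties of the stochastic flows*, Ann. Probab. 32 (2004), 1–27.

[HK] Y. Hafouta, Yu. Kifer, *Nonconventional Limit Theorems and Random Dynamics*, World Scientific, 2018.

[L] R. Lyons, *Strong laws of large numbers for weakly correlated random variables*, Michigan Math. J. 35 (1988), 353–359.

[P] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
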